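# A Clifford table from Yang-Mills squared

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the product of two $D=3$ Yang-Mills theories with any numbers $p,q$ of adjoint scalars and with fermions in arbitrary Clifford modules. No supersymmetry is assumed. At every multiplicity, the bosonic tree amplitudes are those of gravity coupled to an explicit homogeneous space. We classify the cases in which this space is symmetric, and find the magic square within six infinite series and eight isolated entries. Allowing non-adjoint scalars, we obtain all twelve non-compact real forms of $G_2,F_4,E_6,E_7,E_8$ as $D=3$ U-dualities.

## Introduction

Multiplication by imaginary units makes the division algebras $\mathbb R,\mathbb C,\mathbb H,\mathbb O$ into modules of the Clifford algebras with $0,1,3,7$ generators. The division algebras end there, whereas Clifford modules continue with period eight. One may therefore ask whether a construction based on two division algebras, such as the Freudenthal-Rozenfeld-Tits magic square, extends to two Clifford modules.

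The question has a physical form in the double copy, which builds gravitational amplitudes from those of two gauge theories [1,2]. Borsten, Duff, Hughes and Nagy [3] tensored $D=3$ super-Yang-Mills multiplets valued in $\mathbb A_L$ and $\mathbb A_R$. They found the field content of ten supergravities whose U-dualities fill a magic square. This was extended to higher dimensions in [4]. Orbifolds [5] and non-adjoint matter [6,7] then enlarged the class of factors.

The closest result to ours is that of Chiodaroli, Günaydin, Johansson and Roiban [8]. They allowed an arbitrary Clifford module in one factor, kept eight supercharges in the other, and obtained the homogeneous $\mathcal N=2$ Maxwell-Einstein supergravities. Supersymmetry let them identify these from three-point amplitudes. A symmetry analysis including hypermultiplets [9] left pure supergravity and the $T^3$ model as exceptions. Recently, the square of $D=10$ super-Yang-Mills was identified off shell with type IIB supergravity, up to zero modes [10].

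These identifications rely on supersymmetry in a factor or in a parent theory. Here we remove that restriction. The factors have $p$ and $q$ adjoint scalars, and the products of their fermions span a module $W$ of $\mathrm{Cl}_p\otimes\mathrm{Cl}_q$, of real dimension $w$. We establish three results.

**I.** The bosonic tree amplitudes of the product are, at every multiplicity, those of $D=3$ gravity coupled to the homogeneous space $X(p,q,W)$ defined in (2).

**II.** For $W=0$, this is the symmetric space of $\mathrm{SO}(p+1,q+1)$. For $W\ne0$ and $p\ge q$, it is symmetric exactly in the cases of Table I. In particular, $q+1$ must be $1,2,4$ or $8$.

**III.** With non-adjoint scalars one also obtains the five groups of Table II. The two tables together contain every non-compact real form of every exceptional Lie algebra.

We define the product by its three-point amplitudes, factorisation and power counting, as specified in (a)–(c) below. We prove that it exists and is unique. We also prove that the Bern-Carrasco-Johansson (BCJ) formula computes it whenever local dual numerators exist.

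| $(p,q)$ | $w$ | Condition on $W$ | U-duality $G$ | Entries of [3] |
|---|---|---|---|---|
| $(0,0)$ | $k$ | none | $\mathrm{SO}(k+1,1)$ | $\mathbb{RR}$: $k=1$ |
| $(1,0)$ | $2k$ | none | $\mathrm{SU}(k+1,1)$ | $\mathbb{CR}$: $k=1$ |
| $(1,1)$ | $2k+2l$ | none | $\mathrm{SU}(k+1,1)\times\mathrm{SU}(l+1,1)$ | $\mathbb{CC}$: $k=l=1$ |
| $(3,0)$ | $4k$ | isotypic | $\mathrm{USp}(2k+2,2)$ | $\mathbb{HR}$: $k=1$ |
| $(3,1)$ | $4k$ | isotypic | $\mathrm{SU}(k+2,2)$ | $\mathbb{HC}$: $k=2$ |
| $(3,3)$ | $4k$ | isotypic | $\mathrm{SO}(k+4,4)$ | $\mathbb{HH}$: $k=4$ |
| $(7,0)$ | 8 | irreducible | $F_{4(-20)}$ | $\mathbb{OR}$ |
| $(5,1)$ | 8 | irreducible | $\mathrm{SO}^*(10)$ | |
| $(7,1)$ | 16 | irreducible | $E_{6(-14)}$ | $\mathbb{OC}$ |
| $(4,3)$ | 8 | irreducible | $F_{4(4)}$ | |
| $(5,3)$ | 16 | irreducible | $E_{6(2)}$ | |
| $(7,3)$ | 32 | irreducible | $E_{7(-5)}$ | $\mathbb{OH}$ |
| $(11,3)$ | 64 | irreducible | $E_{8(-24)}$ | |
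| $(7,7)$ | 64 | irreducible | $E_{8(8)}$ | $\mathbb{OO}$ |

*Table I. The symmetric entries $X=G/H$, with $H$ maximal compact. Isotypic means a sum of copies of one irreducible module.*

| Parent | Truncating group $K$ | Scalars | U-duality |
|---|---|---|---|
| $E_{8(8)}$ | $\mathrm U(1)$ | 70 | $E_{7(7)}$ |
| $E_{8(8)}$ | $\mathrm{SU}(2)$ | 42 | $E_{6(6)}$ |
| $E_{8(-24)}$ | $\mathrm U(1)$ | 54 | $E_{7(-25)}$ |
| $E_{8(-24)}$ | $\mathrm{SU}(2)$ | 26 | $E_{6(-26)}$ |
| $E_{8(8)}$ | asymmetric $\mathrm{SU}(2)$ | 8 | $G_{2(2)}$ |

*Table II. The remaining exceptional real forms.*

## Clifford table

Let $W$ be a real inner product space carrying antisymmetric matrices $\Gamma_1,\dots,\Gamma_p$ and $\tilde\Gamma_1,\dots,\tilde\Gamma_q$ with

$$\{\Gamma_i,\Gamma_j\}=-2\delta_{ij},\qquad \{\tilde\Gamma_i,\tilde\Gamma_j\}=-2\delta_{ij},\qquad [\Gamma_i,\tilde\Gamma_j]=0 .$$

For $v\in V=\mathbb R^p\oplus\mathbb R^q$, put $J_v=v^i\Gamma_i+\tilde v^j\tilde\Gamma_j$. Then $W+V$ is a nilpotent Lie algebra, with $V$ central and

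$$\langle [x,y],v\rangle=\langle J_vx,y\rangle,\qquad x,y\in W. \tag{1}$$

The algebra $\mathfrak{so}(p,q)$ acts by derivations, with $V$ a vector and $W$ a spinor. Its boosts act on $W$ as $\frac12\Gamma_i\tilde\Gamma_j$.

Let $\mathcal U\in\mathrm{Spin}(p,q)$ represent a point of $\mathrm{SO}(p,q)/[\mathrm{SO}(p)\times\mathrm{SO}(q)]$, and let $\mathcal H=\mathcal U^T\mathcal U$ on $V$. We define $X(p,q,W)$ by the metric

$$ds^2=d\sigma^2+\tfrac18\mathrm{tr}(\mathcal H^{-1}d\mathcal H)^2+e^{\sigma}|\mathcal U\,d\chi|^2+e^{2\sigma}\big|\mathcal U\big(da-\tfrac12[\chi,d\chi]\big)\big|^2, \tag{2}$$

where $\sigma\in\mathbb R$, $\chi\in W$ and $a\in V$. Its dimension is $(p+1)(q+1)+w$. The group $(\mathbb R\times\mathrm{Spin}(p,q))\ltimes\exp(W+V)$ acts transitively by isometries.

Parts of this table are well known. For $q=0$ it consists of the Damek-Ricci spaces [11]. For $q=3$ and $\tilde\Gamma_1\tilde\Gamma_2\tilde\Gamma_3=1$ it consists of homogeneous quaternionic Kähler spaces [12]. The symmetric members of both families were found in those works. Simple graded algebras extending brackets of the type (1) were studied in [13].

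To prove II we use two standard results.

- Simply connected completely solvable groups with left-invariant metrics are isometric only if their metric Lie algebras are isomorphic [14].
- Symmetric spaces of non-compact type are determined by their restricted roots and multiplicities, which are listed in [15].

Take $p\ge q$ and $W\neq0$, and set $\delta=p-q$. The Iwasawa decomposition of $\mathrm{Spin}(p,q)$ presents $X$ as a completely solvable group. Its abelian part is generated by the shift of $\sigma$ and $q$ commuting boosts. In the dual orthonormal basis $e_0,\dots,e_q$, the weights are

$$e_a\pm e_b\ \ (a<b),\qquad e_a,\qquad \tfrac12(e_0\pm e_1\pm\dots\pm e_q). \tag{3}$$

The first two sets have multiplicities $1$ and $\delta$. The last set comes from $W$. Conjugation by $\Gamma_a\Gamma_b$ shows that its multiplicities depend only on the parity of the number of minus signs. If $\delta>0$, taking $b>q$ shows that they are all equal.

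Suppose $X$ is symmetric. It is contractible, so it has no compact factor. By [14], the weights (3) must then be its positive restricted roots.

A weight $\omega$ of $W$ has $|\omega|^2=(q+1)/4$. For $q\ge1$, its Cartan integer with one of $e_0\pm e_1$ is $8/(q+1)$. Hence $q=0,1,3$ or $7$. If $\delta>0$, its Cartan integer with $e_0$ is $4/(q+1)$, which excludes $q=7$.

If $\delta=0$ and $q\ge3$, only one parity can occur in $W$. Otherwise two weights differing in one sign would have positive inner product, and their difference $e_a$ would be a root.

The list in [15] now leaves the following cases.

- For $q=0$ the rank is one, so $(w,p)=(k,0)$, $(2k,1)$, $(4k,3)$ or $(8,7)$.
- For $q=1$, $\delta=0$, there are two rank-one factors whose longest roots have multiplicity one. Both are complex hyperbolic spaces.
- For $q=1$, $\delta>0$, the system is $BC_2$ with multiplicities $(w/2,\delta,1)$. These must be $(2k,2,1)$, $(4,4,1)$ or $(8,6,1)$.
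- For $q=3$, $\delta=0$, the system is $B_4$, with short roots of multiplicity $k=w/4$.
- For $q=3$, $\delta>0$, the system is $F_4$, with short roots of multiplicity $\delta=w/8=1,2,4$ or $8$.
- For $q=7$ the system is $E_8$, and $w=64$.

These are the groups and dimensions of Table I.

Conversely, let $G/H$ be one of these spaces, with Cartan involution $\theta$. Normalise its invariant form $\mathcal B$ so that the $e_a$ are orthonormal. The Iwasawa metric is $\mathcal B$ on the abelian part and $-\frac12\mathcal B(\cdot,\theta\,\cdot)$ on the root spaces.

The roots with integer coefficients generate $\mathfrak{so}(p+1,q+1)$, again by [15]. They supply the $W=0$ part of (2). Let $V$ and $W$ be the sums of the root spaces with $e_0$-coefficient $1$ and $\frac12$, and define $J_vx=[v,\theta x]$. Invariance of $\mathcal B$ gives (1). Since $[V,W]=0$,

$$J_vJ_{v'}x=[[v,\theta v'],x].$$

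In $\mathfrak{so}(p+1,q+1)$, the bracket $[v,\theta v']$ is $-2\langle v,v'\rangle e_0$ plus an element of $\mathfrak{so}(p,q)$. If $v,v'$ lie in the same summand of $V$, this element is a rotation, odd under $v\leftrightarrow v'$. If they lie in different summands, it is a boost, even under the exchange. As $e_0$ acts on $W$ by $\frac12$, the $J_v$ obey the Clifford relations and generate the $\mathfrak{so}(p,q)$ action. Thus $G/H=X(p,q,W)$.

It remains to identify the module. The irreducible modules of $\mathrm{Cl}_p\otimes\mathrm{Cl}_q$ differ by signs of generators, which do not affect $X$. In the eight isolated cases, $w$ is the irreducible dimension. For $p\le1$, the multiplicities determine $W$.

For $p=3$, the subspace $W$ of the Lie algebra of $G$ is $\mathbb H^k$, $\mathbb C^2\otimes\mathbb C^k$ or $\mathbb R^4\otimes\mathbb R^k$. It is irreducible under $\mathfrak{so}(p,q)$ together with the algebra $\mathfrak{usp}(2k)$, $\mathfrak u(k)$ or $\mathfrak{so}(k)$ commuting with the $J_v$. These algebras preserve isotypic components, so $W$ is isotypic. This proves II.

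## Clifford description of $D=3$ Yang-Mills

Let $S$ be a $\mathrm{Cl}_p$-module, and let $t_A$ generate a real representation of the gauge group. Each factor has the Lagrangian

$$\mathcal L=-\tfrac14F^A_{\mu\nu}F^{A\mu\nu}-\tfrac12D_\mu\phi^A_iD^\mu\phi^A_i-\tfrac14g^2\big|[\phi_i,\phi_j]\big|^2+\tfrac i2\bar\lambda\big(\gamma^\mu D_\mu+g\phi^A_i\Gamma_it_A\big)\lambda , \tag{4}$$

where $\lambda$ is an $S$-valued Majorana spinor in that representation. The Clifford relation is the condition that colour-kinematics duality places on such Yukawa couplings [8]. For $S=\mathbb A$ and adjoint $\lambda$, (4) is the super-Yang-Mills theory of [3].

The bosonic states of the product are $(p+1)(q+1)$ products of bosons, together with the products of fermions $W=S_L\otimes S_R$. Complex and pseudoreal gauge representations give tensor products over $\mathbb C$ and $\mathbb H$ instead. Several representations give direct sums. Every module $W$ arises in this way, and each is a submodule of a real tensor product.

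All these theories have common parents. Take Yang-Mills theory with several flavours of Majorana fermion in $D=3+n\equiv2\pmod 8$, where $n>p,q$. For a suitable number of flavours, its reduction is (4) with $n$ scalars and module $\mathrm{Cl}_n\otimes_{\mathrm{Cl}_p}S$. Changing the signs of the $n-p$ additional generators and scalars is a $\mathbb Z_2^{\,n-p}$ symmetry. Its invariant sector is the theory $(p,S)$.

It therefore suffices to square the parents and then restrict the external states.

## Squaring Yang-Mills

Work in $D=10,18,26,\dots$, with any number of flavours. We call the states $\epsilon\otimes\tilde\epsilon$ NS and the states $u\otimes\tilde u$ RR, as in string theory. A *product* is a family of amplitudes $M_N$ with the following properties.

**(a)** $M_N$ is a polynomial divided by a product of channel invariants $k_I^2$. It is linear in each wavefunction and gauge invariant in each $\epsilon$ and $\tilde\epsilon$. With $2m$ RR legs, it is homogeneous of degree $2-2m$ in the momenta at fixed wavefunctions.

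**(b)** $M_3=A_3\tilde A_3$, and the purely NS amplitudes are the Kawai-Lewellen-Tye (KLT) products of gluon amplitudes. Where a single $k_I^2$ vanishes, $M_N$ has at most a simple pole. The residue is the product of two lower amplitudes, summed over left and right states.

**(c)** If the momenta of a $(D+8)$-dimensional amplitude lie in $D$ dimensions, it is invariant under separate $\mathrm{Spin}(8)$ rotations of the left and right wavefunctions. If the polarisations also lie in $D$ dimensions and all internal spinors lie in $\mathbf 8_s$, it equals the $D$-dimensional amplitude with $\mathbf 8_s\otimes\mathbf 8_s$ as an additional flavour.

We first relate this definition to the usual double copy. Fix the pairing of the fermions into lines, and write $A=\sum_Tc_Tn_T/D_T$ as a sum over cubic trees. The numerators are dual if they satisfy all linear relations of the colour factors $c_T$. The BCJ formula is $\sum_Tn_T\tilde n_T/D_T$, summed over pairings.

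If one set of numerators is dual, the other may be replaced by any representation of the same amplitude [2]. Gauge invariance and (c) are therefore inherited from the gauge theories. On a pole where both sets are regular, replace first $n$ and then $\tilde n$ by the products of numerators of the subamplitudes. This gives (b). The numerators have degree $N-2-m$, which gives the degree in (a). So the BCJ formula satisfies (a)–(c) whenever polynomial dual numerators exist in these dimensions.

For $m\le1$ no such assumption is needed. Amplitudes with one fermion line obey the same BCJ relations as gluon amplitudes [6,16]. The KLT kernel $\mathcal S$ then supplies dual numerators whose non-zero half-ladders are

$$n(1,\alpha,N-1,N)=\sum_\beta \mathcal S[\alpha|\beta]\,A(1,\beta,N,N-1).$$

These have only physical poles. They are regular on a given channel $I$ if the legs are labelled so that $1,N\in I$ and $N-1\notin I$, since $I$ is then never consecutive. Hence the KLT formula satisfies (a)–(c) for $m\le1$.

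*Existence.* Consider

$$\mathcal L=\sqrt{-g}\Big[e^{-2\varphi}\big(R+4(\partial\varphi)^2-\tfrac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}\big)-\tfrac12\big|e^{B}\wedge\mathcal G\big|^2\Big],\qquad \mathcal G=dC . \tag{5}$$

Here $H=dB$, and $C$ is a sum of forms of all degrees, with one copy for each pair of flavours. This is the type II action in the form of [17], written in a general dimension and with no self-duality constraint. We use the standard result that the tree amplitudes of its NS sector are the KLT products of gluon amplitudes [1,2,18].

Every RR vertex contains two factors of $\mathcal G$ and no other derivative. The $\langle\mathcal G\mathcal G\rangle$ propagator has degree zero. NS vertices have degree $2$ and NS propagators have degree $-2$. A tree with $m$ RR lines and $v$ NS vertices has $v+m-1$ NS propagators, so its degree is $2-2m$. Together with the gauge symmetries of (5), this gives (a).

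For (b), put $\Psi^\mu_\pm=dx^\mu\!\wedge\,\pm\,\iota^\mu$ and $g=\eta+h$. The cubic RR coupling is

$$-\tfrac14(h+B)_{\mu\nu}\,\langle\mathcal G,\Psi_+^\mu\Psi_-^\nu\mathcal G\rangle .$$

The $\Psi_\pm$ generate two Clifford algebras, under which forms are bispinors. The free equations $k\cdot\Psi_\pm\,\mathcal G=0$ are the two Dirac equations for $\mathcal G=u\otimes\tilde u$.

For $D\equiv2\pmod8$, the vector occurs once in the square of each chiral spinor, and does not occur in the product of opposite chiralities. After normalising the four chiral sectors, we therefore have

$$\langle\mathcal G_1,\Psi_+^\mu\Psi_-^\nu\mathcal G_2\rangle=(\bar u_1\gamma^\mu u_2)(\bar{\tilde u}_1\gamma^\nu\tilde u_2). \tag{6}$$

With $h+B=\epsilon\otimes\tilde\epsilon$, this is $M_3=A_3\tilde A_3$.

The state sums agree as well. At zero momentum transfer, a gluon couples as $\epsilon\cdot k$ times the inner product of states. A graviton couples as $(\epsilon\cdot k)(\tilde\epsilon\cdot k)$ times that inner product. So (6) identifies the RR inner product with the product of the two fermionic ones. Ordinary tree-level factorisation now gives (b).

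On a torus $T^n$, the NS sector is $\mathrm O(n,n)$ covariant, with $2n$ vectors $A^M$ and scalars $\mathcal U$. The RR term becomes

$$-\tfrac12\big|\,\mathcal U\,e^{B}\,e^{A^M\wedge\Psi_M/\sqrt2}\,dC\,\big|^2,\qquad \Psi_M=(\Psi_+^i,\Psi_-^j), \tag{7}$$

where $C$ takes values in the spinor $\Lambda^\bullet\mathbb R^n$ [17]. This is the Kaluza-Klein factorisation of the vielbein and $B$-field acting on forms, and it does not depend on $D$.

For $n=8$, (7) makes $\mathrm{Spin}(8)\times\mathrm{Spin}(8)$ manifest. Each factor has a central element acting as $-1$ on $\mathbf 8_v$ and $+1$ on $\mathbf 8_s$. The sector fixed by both is (5) with the additional flavour $\mathbf 8_s\otimes\mathbf 8_s$. This gives (c).

*Uniqueness.* Let $\Delta$ be the difference of two products. We use induction on $N$, in all the dimensions at once. By (b), we may assume $N\ge4$ and $m\ge1$.

The argument adapts complex-shift recursion, all-line shifts and the Ward identity estimate of [19]. We place the shift in eight additional dimensions, so that the original wavefunctions remain arbitrary.

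Take generic $D$-dimensional momenta $k_i$, and write the additional directions as $\mathbb C^4\oplus\mathbb C^4$. In the first summand, choose generic null vectors $r_i=\lambda_i\bar\lambda_i$ with $\sum_i r_i=0$. Give each RR leg the internal spinors

$$\eta_i=\lambda_i\otimes\zeta_i,\qquad\tilde\eta_i=\lambda_i\otimes\tilde\zeta_i$$

in $\mathbf 8_s$, where $\zeta_i,\tilde\zeta_i$ are arbitrary chiral spinors of the second summand. Clifford multiplication by $r_i$ annihilates both $\eta_i$ and $\tilde\eta_i$. The momenta $k_i+zr_i$ are thus null and conserved, and all wavefunctions stay on shell without depending on $z$.

The channel invariants become $k_I^2+z^2r_I^2$. For generic data they have degree two, and their zeros are simple and distinct. By (b) and the induction hypothesis, $\Delta(z)$ has no poles. By (a), $\Delta(z)=O(z^{2-2m})$ at infinity. For $m\ge2$ it follows that $\Delta(0)=0$.

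For $m=1$ we need one more power of $z$. Let legs 1 and 2 be NS. By linearity and gauge invariance, we may take $\epsilon_1$ to be small, null and orthogonal to $k_2$. Shift these two legs instead by

$$q_1=r_1+\epsilon_1,\qquad q_2=r_2-\epsilon_1 .$$

The momenta remain null and conserved. The $z^2$ coefficients of the channel invariants are unchanged, and their zeros remain distinct.

Choose a generic null vector $\ell$ in the first $\mathbb C^4$, and use the polarisations

$$\epsilon_1'=q_1,\qquad \epsilon_2'=\epsilon_2+\alpha r_1,\qquad \tilde\epsilon_1'=\tilde\epsilon_1+\beta_1\ell,\qquad \tilde\epsilon_2'=\tilde\epsilon_2+\beta_2\ell .$$

The constants are fixed by $q_2\cdot\epsilon_2'=q_1\cdot\tilde\epsilon_1'=q_2\cdot\tilde\epsilon_2'=0$.

The added components do not change $\Delta(0)$. Indeed, the $\mathrm{SL}(2,\mathbb C)$ acting on barred spinors in the complexified left $\mathrm{Spin}(8)$ fixes every $\eta_i$, and it can scale $r_1$ towards zero. The right-hand copy does the same for $\ell$.

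Since $k_1+zq_1$ is pure gauge, we may replace $\epsilon'_1$ by $-k_1/z$. Hence $\Delta(z)=O(1/z)$, and again $\Delta(0)=0$.

Finally, $\Delta(0)$ is polynomial in the $\lambda_i$, which were independent and generic. On each leg, the tensors $\eta_i\otimes\tilde\eta_i$ span

$$\mathrm{Sym}^2\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2\subset\mathbf 8_s\otimes\mathbf 8_s ,$$

and the inner product is non-degenerate on this subspace. By linearity, $\Delta$ vanishes when every RR leg carries the same unit vector in it. By (c), that is the $D$-dimensional $\Delta$, which completes the induction.

A subamplitude never has more RR pairs than the amplitude itself. The argument therefore also applies to the amplitudes with $m\le1$ alone, and shows that the KLT formula computes them.

*Reduction to $D=3$.* In (7), write $C=\chi_1+c+\dots$ by spacetime degree. The spacetime two-forms, both RR and NS, do not propagate. Their equations set their three-form field strengths to zero in perturbation theory.

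Let $\sigma$ be twice the three-dimensional dilaton. In Einstein frame, with all norms dressed by $\mathcal U$,

$$\begin{aligned}\mathcal L/\sqrt{-g}={}&R-(\partial\sigma)^2-\tfrac18\mathrm{tr}(\mathcal H^{-1}\partial\mathcal H)^2-\tfrac12e^{-2\sigma}|dA|^2\\&-\tfrac12e^{\sigma}|d\chi_1|^2-\tfrac12e^{-\sigma}\big|dc+\tfrac1{\sqrt2}A^M\wedge\Psi_Md\chi_1\big|^2 .\end{aligned}$$

Dualise $c$ to scalars $\chi_2$, and set

$$(\chi_1,\chi_2)=\sqrt2\,\chi,\qquad J_M=\begin{pmatrix}0&-\Psi_M^T\\ \Psi_M&0\end{pmatrix}.$$

The $\Psi_+^i$ are symmetric and square to $1$. The $\Psi_-^j$ are antisymmetric and square to $-1$. All of them anticommute. It follows that the $J_M$ form two commuting sets of Clifford generators, as in (1).

The RR terms become $-e^\sigma|d\chi|^2$ together with

$$\pm\tfrac1{\sqrt2}\,dA^M\wedge\langle J_M\chi,d\chi\rangle . \tag{8}$$

This is the vertex (6) with one index internal. The right-hand side of (6) is then a Yukawa coupling times a gauge coupling. So the two sets of $J_M$ act as $\Gamma_i\otimes1$ and $1\otimes\tilde\Gamma_j$, up to overall signs.

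Now dualise $A^M$ by adding $\sqrt2\,dA^M\wedge da_M$. After a choice of sign for $a$, this yields $-e^{2\sigma}|da-\frac12[\chi,d\chi]|^2$. The Lagrangian is therefore $R$ minus the pull-back of (2), with $p=q=n$.

The sign changes of the previous section act on this space by isometries, and their fixed set is $X(p,q,S_L\otimes S_R)$. A submodule $W$ is selected by the further isometry that reverses $W^\perp$. Fixed sets of isometries are totally geodesic, so their tree amplitudes are obtained by restricting the external states. This proves I.

As a check, take $p=q=0$ and scatter two distinct RR flavours. A single graph contributes, and each numerator is proportional to $t-u$. The product is proportional to

$$-\frac{(t-u)^2}{4s}=\frac{tu}{s}-\frac s4 .$$

This is graviton exchange plus the contact term of a target space of curvature $-\frac14$. That is the curvature of $d\sigma^2+e^\sigma|d\chi|^2$.

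## Exceptional U-dualities

Let a compact group $K$ act on both factors through $\mathrm{Spin}(p)\times\mathrm{Spin}(q)$, and retain the invariant states of the product. This is the orbifold double copy of [5]. Fields charged under $K$ become non-adjoint matter, and left and right matter are paired in conjugate representations. In the examples below, $K$ may be replaced by a large cyclic group or the binary icosahedral group without changing the invariant states.

By I, the scalar manifold is the fixed set of $K$ in $X$. When $X=G/H$, this is the symmetric space of the centraliser of $K$ in $G$. We apply this to the entries $(7,7)$ and $(11,3)$, where $G$ is a real form of $E_8$.

First let $K=\mathrm U(1)$ rotate one plane of left scalars and one plane of right scalars through the same angle. Its generator is proportional to a coroot of $\mathfrak e_8$, so its centraliser is of type $E_7\times\mathrm U(1)$. There are $(p-1)(q-1)+2$ invariant products of bosons and $32$ invariant products of fermions. The totals are $70$ and $54$, which identify $E_{7(7)}$ and $E_{7(-25)}$.

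Next let $K=\mathrm{SU}(2)$ rotate three scalars on each side. After complexification, it acts as $\mathfrak{so}(3)\subset\mathfrak{sl}(3)\subset\mathfrak{so}(6)$. Under $\mathfrak e_6\oplus\mathfrak{sl}(3)$,

$$\mathbf{248}=(\mathbf{78},\mathbf 1)+(\mathbf{27},\mathbf 3)+(\overline{\mathbf{27}},\bar{\mathbf 3})+(\mathbf 1,\mathbf 8).$$

Neither $\mathbf 3$ nor $\mathbf 8$ contains an $\mathfrak{so}(3)$ singlet, so the centraliser is of type $E_6$. The number of invariant states is $(p-2)(q-2)+1+16$. The totals are $42$ and $26$, which identify $E_{6(6)}$ and $E_{6(-26)}$. The two split models are known as non-supersymmetric truncations of maximal supergravity [20].

Finally, let $K=\mathrm{SU}(2)$ act on the $\mathbb{OO}$ entry through two inequivalent embeddings in $G_2$:

$$\mathbb O_L=\mathbf 1+\mathbf 1+\mathbf 3+\mathbf 3,\qquad\mathbb O_R=\mathbf 1+\mathbf 3+\mathbf 2+\mathbf 2 .$$

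The first is $\mathrm{SO}(3)\subset\mathrm{SU}(3)$. The second is the factor of $\mathrm{SO}(4)$ that rotates a quaternion subalgebra.

The supercharges form the vector $\mathbb O_L\oplus\mathbb O_R$ of $\mathfrak{so}(16)$, and the scalars form a half-spinor [3]. Under $K$, the vector contains three singlets, three triplets and two doublets. The commutant of $K$ is thus $\mathfrak{so}(3)\oplus\mathfrak{so}(3)\oplus\mathfrak{su}(2)$. Under $\mathfrak{so}(3)\oplus\mathfrak{so}(9)\oplus\mathfrak{so}(4)$,

$$\mathbf{128}=\mathbf 2\otimes\mathbf{16}\otimes(\mathbf 2_K+\mathbf 2'),\qquad \mathbf{16}=(\mathbf 4,\mathbf 2_K)+(\mathbf 2,\mathbf 4_K),$$

where $\mathbf 2'$ is the doublet of the commuting $\mathfrak{su}(2)$.

The $K$-invariant scalars form the single representation $(\mathbf 2,\mathbf 4)$ of $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$, and the $\mathfrak{su}(2)$ acts trivially on them. The non-compact symmetric space with this isotropy representation is $G_{2(2)}/\mathrm{SO}(4)$ [15]. This proves III.

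The last example is the scalar manifold of the $T^3$ model reduced to three dimensions. It arises here with $\mathcal N=2+1$ supersymmetries. Thus the bosonic sector of this exception of [9] is a product in $D=3$, although we have not factorised the $D=4$, $\mathcal N=2$ theory itself.

We close with the scope of these results. They concern bosonic tree amplitudes, which determine the scalar manifold and its U-duality. For truncations of the $\mathbb{OO}$ entry, including the magic square, one chiral sector of (5) is type II supergravity, so the ordinary KLT formula gives every amplitude. For the other entries, we have not shown that polynomial dual numerators exist for arbitrarily many fermion lines. Results I–III do not require them, and the uniqueness argument shows that any such numerators must reproduce (2).
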